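\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{CorB}{COROLLARY B}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\typ}{\operatorname{typ}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\ks}{\mathrm{sp}}
\newcommand{\ko}{\mathrm{o}}
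\newcommand{\kl}{\mathrm{l}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\title[Alternating sums over flags]{Alternating sums over flags and the Character Triple Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sp\"ath reduced Dade's conjecture to the Character Triple Conjecture for quasi-simple groups. We prove the latter in the defining characteristic for the symplectic groups $\Sp_{2n}(q)$ and, when $q$ is even, for the orthogonal groups $\Omega^\pm_{2n}(q)$, except for the two families with an exceptional graph automorphism. This verifies the inductive condition for Dade's conjecture for simple groups of types $C_n$, $D_n$ and ${}^2D_n$ of arbitrarily large rank. The proof uses flags of subspaces and resembles in part an argument of Navarro and Sambale on chains of $\pi$-subgroups.
\end{abstract}

\maketitle

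\section{Introduction}

Dade's conjecture \cite{D} expresses the number of irreducible characters of a given defect in a $p$-block as an alternating sum over chains of $p$-subgroups. B.~Sp\"ath \cite{Sp} has shown that it holds for all finite groups, even in its projective form, once the quasi-simple groups satisfy a much stronger statement, her Character Triple Conjecture. This asks for a bijection behind the alternating sum which commutes with automorphisms and preserves Clifford theory in every overgroup. D.~Rossi has proved it for $p$-solvable groups \cite{R1} and has studied it for groups of Lie type in non-defining characteristic \cite{R2}.

In the defining characteristic, Dade's ordinary conjecture is known for general linear groups by Olsson--Uno \cite{OU}, for unitary groups by Ku \cite{K} and for special linear groups by Sukizaki \cite{Su}. Forms involving automorphisms have been checked in small rank from the character tables of parabolic subgroups (see \cite{AHH,HH}, for instance). For symplectic and orthogonal groups of arbitrary rank such tables are not available, and we know of no published proof even of the ordinary conjecture.

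In \cite{NS}, G.~Navarro and B.~Sambale proved a version of Dade's conjecture for $\pi$-separable groups. They interchange the sum over chains with a sum over the characters of a normal subgroup, replace each resulting character triple by a simpler isomorphic one, and let chains cancel. For this they must admit all chains of $\pi$-subgroups, and not only the normal ones. Our approach to the Character Triple Conjecture resembles this scheme and uses a simple case of their cancellation. The normal subgroup is now a unipotent radical, as in \cite{OU,K}, and extensions of Heisenberg characters play a role like that of the Glauberman--Isaacs correspondence. Again the induction needs a larger set of chains: besides totally singular flags, we use flags of arbitrary subspaces.

Let $G$ be a finite group with $\mathbf O_p(G)=1$. Consider chains $C:1=P_0<\dots<P_k$ of $p$-subgroups which are normal in $P_k$. Put $|C|=k$, and let $G_C$ be the stabilizer of $C$. For a $p$-block $B$ of $G$ and $d\ge0$, let $\mathcal C^d(B)_\pm$ be the set of pairs $(C,\vartheta)$ such that $(-1)^{|C|}=\pm1$, $\vartheta\in\Irr(G_C)$, $(|G_C|/\vartheta(1))_p=p^d$, and the block of $\vartheta$ induces to $B$. Sp\"ath's relation $\sim_G$ between character triples is recalled before the proof of our main result.

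\begin{thmA}
Let $q$ be a power of $p$, and let $G$ be one of the following groups:
\begin{enumerate}[\upshape(a)]
\item $\Sp_{2n}(q)$ or $\PSp_{2n}(q)$, where $n\ge2$ if $q$ is odd and $n\ge3$ if $q$ is even;
\item $\Omega^\epsilon_{2n}(q)$, where $q$ is even, $n\ge4$ and $(n,\epsilon)\ne(4,+)$.
\end{enumerate}
Suppose that $G\unlhd A$, that $B$ is a $p$-block of $G$ of positive defect, and that $d\ge0$. Then there is an $A_B$-equivariant bijection
\[\mathcal C^d(B)_+/G\longrightarrow\mathcal C^d(B)_-/G\]
such that, whenever the orbits of $(C_1,\vartheta_1)$ and $(C_2,\vartheta_2)$ correspond,
\[(A_{C_1,\vartheta_1},G_{C_1},\vartheta_1)\sim_G(A_{C_2,\vartheta_2},G_{C_2},\vartheta_2).\]
Moreover, the $p'$-parts of $|G_{C_1}|/\vartheta_1(1)$ and $|G_{C_2}|/\vartheta_2(1)$ are congruent modulo $p$ up to sign.
\end{thmA}

The first assertion is \cite[Conjecture 6.3]{Sp} for $G$. The second is the refinement of Isaacs--Navarro \cite{IN}, which Uno \cite{U} added to Dade's conjecture. No character of a proper parabolic subgroup is listed in the proof. Instead we obtain a linear recursion, solve it, and compare the solution with Lusztig's classification of $\Irr(G)$.

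\begin{CorB}
The simple groups in Theorem~A, other than $\Sp_6(2)$, satisfy Sp\"ath's inductive condition for Dade's conjecture at the defining prime $p$. Dade's conjecture holds for the $p$-blocks of every finite group which has one of the groups in Theorem~A as a normal subgroup of $p'$-index.
\end{CorB}

\section{Proofs}

Let $\FF$ be the field with $q$ elements. Put $Z=\FF^\times$ if $q$ is odd and $Z=1$ if $q$ is even, and let $\mathcal A=Z\rtimes\Aut(\FF)$. A \emph{space} is a finite-dimensional $\FF$-vector space $V$ of one of three kinds: linear ($\kl$, no form), symplectic ($\ks$), or orthogonal ($\ko$, with a quadratic form $Q$ whose polar form is non-degenerate). We write $\tau'$ for the kind opposite to $\tau\in\{\ks,\ko\}$.

Let $\Gamma^*(V)$ be the group of triples $(g,c,\phi)$, where $(c,\phi)\in\mathcal A$ and $g$ is a $\phi$-semilinear bijection of $V$ with
\[\langle gv,gv'\rangle=c\langle v,v'\rangle^\phi,\qquad\text{respectively}\qquad Q(gv)=cQ(v)^\phi .\]
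(There is no condition for linear spaces.) The kernel of $\Gamma^*(V)\to\mathcal A$ is the isometry group $I(V)$. The elements $(z,z^2,1)$ with $z\in Z$ are the \emph{scalars}.

We fix a subgroup $S$ of $\mathcal A$ containing $Z^2$, and let $\Gamma(V)$ be its preimage in $\Gamma^*(V)$. Let $\sigma:a\mapsto a^{q_0}$ generate the image of $S$ in $\Aut(\FF)$, where $q=q_0^m$. We also fix a homomorphism $h:\mathbb Q_{>0}\to\CC^\times$ with $h(n)=1$ for all positive integers $n\equiv\pm1\pmod p$, and put
\[t=h(q),\qquad\kappa=h(2),\qquad\lambda=4\kappa .\]

Let $\hat H$ be a subgroup of some $\Gamma(V)$ containing the scalars, or a fibre product over $S$ of such groups with the scalars embedded diagonally. Let $H$ be the kernel of $\hat H\to S$. We attach a \emph{weight} $w(\chi)\in\{0,\pm1\}$ to each $\chi\in\Irr(H)$. It is $0$ unless $\hat H$ maps onto $S$, and in that case there are the following choices.

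Suppose that $q$ is odd. Then $w(\chi)=0$ unless $\chi$ is $\hat H$-invariant, in which case $w(\chi)=\nu(\chi)^i\rho(\chi)^j$ for fixed $i,j\in\{0,1\}$. Here $\nu(\chi)=\chi(-1)/\chi(1)$. We allow $j=1$ only if $S=Z\rtimes\langle\sigma\rangle$, and then define $\rho$ as follows. Let $\tilde H$ be the preimage of $Z$ in $\hat H$, and extend $\chi$ to $\tilde\chi\in\Irr(\tilde H)$. The scalars act in $\tilde\chi$ by some $\zeta\in\Irr(Z)$. For $g\in\hat H$ above $\sigma$, put $\tilde\chi^g(x)=\tilde\chi(gxg^{-1})$. Then $\tilde\chi^g=\tilde\chi\alpha$ with $\alpha\in\Irr(\tilde H/H)=\Irr(Z)$, and $\alpha^2=\zeta^{q_0-1}$. We set $\rho(\chi)=1$ if $\alpha=\zeta^{(q_0-1)/2}$, and $\rho(\chi)=-1$ otherwise. Multiplying $\tilde\chi$ by $\alpha_0\in\Irr(Z)$ multiplies $\zeta$ by $\alpha_0^2$ and $\alpha$ by $\alpha_0^{q_0-1}$, so $\rho$ is well defined.

Suppose that $q$ is even, so that $S=\langle\sigma\rangle$. Let $\det$ be the character of $I(V)$ with kernel $\Omega(V)$ if $V$ is orthogonal, and the trivial character otherwise. Let $w_1$ and $w_2$ be the indicator functions of the conditions $\chi^\sigma=\chi$ and $\chi^\sigma=\chi\det$, and put $w_3=w_1w_2$.

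For even $m$ we need a fourth weight, which vanishes where $w_3$ does. Let $w_3(\chi)=1$, and extend $\chi$ to $\hat\chi\in\Irr(\hat H)$. Then $V$ cannot be orthogonal of minus type. Indeed, $\Gamma(V)/\Omega(V)$ would be cyclic of order $2m$, and a faithful character $\Theta$ of this group would satisfy $\hat\chi\Theta=\hat\chi\alpha$ with $\alpha\in\Irr(S)$. Hence $\hat\chi\Theta^m=\hat\chi$, although $\Theta^m$ is a non-trivial character of $S$. For plus type, the action on the two families of maximal totally singular subspaces extends $\det$ to $\Det:\Gamma(V)\to\{\pm1\}$. For the other kinds put $\Det=1$. Now $\hat\chi\Det=\hat\chi\alpha$ with $\alpha\in\Irr(S)$ and $\alpha^2=1$, and we set $w_4(\chi)=\alpha(\sigma)$. On fibre products, $\det$ and $\Det$ are the products of those of the factors. Note that all four weights agree on linear and symplectic spaces.

We fix one of these weights and define
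\[K(\hat H)=\sum_{\chi\in\Irr(H)}w(\chi)\,h\bigl(|H|/\chi(1)\bigr).\]
We write $K(\hat H|\theta)$ for the part of this sum which lies over a character $\theta$.

\begin{lem}\label{cliff}
\begin{enumerate}[\upshape(a)]
\item $K(\hat H_1\times_S\hat H_2)=K(\hat H_1)K(\hat H_2)$.
\item Let $\hat H=N\rtimes L$, where $N\le H$ is a $p$-group in the kernel of $\det$ and $L$ contains the scalars. Then $K(\hat H)=\sum_\theta K(NL_\theta|\theta)$, where $\theta$ runs over the $L$-orbits in $\Irr(N)$. If $\theta$ has an extension to $NL_\theta$ with the scalars in its kernel, then
\[K(NL_\theta|\theta)=h(|N|/\theta(1))\,K(L_\theta).\]
\end{enumerate}
\end{lem}

\begin{proof}
The extensions of $\chi_1\times\chi_2$ in the definition of $w$ can be taken as products of extensions. This gives (a).

If $w(\chi)\ne0$ and $\theta$ lies under $\chi$, then $\hat H=H\hat H_\theta$. The Clifford correspondence and multiplication by the extension of $\theta$ are bijections, both on the characters in question and on their extensions. They commute with conjugation and with multiplication by linear characters trivial on $N$, and they preserve the action of the scalars. So they preserve $w$. The first one preserves $|H|/\chi(1)$, and the second one multiplies it by $|N|/\theta(1)$.
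\end{proof}

A \emph{flag} is a chain $\cF:0=U_0<\dots<U_k$ of subspaces, with $|\cF|=k\ge0$ and \emph{top} $U_k$. Sums over flags and similar data are always taken over orbit representatives. The next lemma plays the role of \cite[Lemma 2.1]{NS}.

\begin{lem}\label{cancel}
Let a finite group $L$ act semilinearly on $U$, and let $f$ be a conjugation-invariant function on the subgroups of $L$.
\begin{enumerate}[\upshape(a)]
\item If $U\ne0$, then the sum of $(-1)^{|\cF|}f(L_\cF)$ over all flags in $U$ is $0$.
\item If $R\le U$ is $L$-invariant, then
\[\sum_{\cF}(-1)^{|\cF|}f(L_\cF)=\sum_{(\cF_1,\cF_2)}(-1)^{|\cF_1|+|\cF_2|}f(L_{\cF_1}\cap L_{\cF_2}),\]
where $\cF$ has top $U$, $\cF_1$ has top $R$, and the top of $\cF_2$ is a complement of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), add or delete the term $U$. For (b), it suffices to show that the two virtual $L$-sets have the same number of fixed points under every $L_0\le L$. Let $\mu$ be the M\"obius function of the lattice of $L_0$-invariant subspaces. The two numbers are $\mu(0,U)$ and $\sum_{R'}\mu(0,R)\mu(0,R')$, with $R'$ running over the invariant complements of $R$. The lattice is modular, so comparable complements are equal and $[R',U]\cong[0,R]$. Hence the numbers agree by Crapo's complementation theorem \cite{Cr}.
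\end{proof}

For a space $V$, let $M_r(V)$ be the sum of $(-1)^{|\cF|}K(\Gamma(V)_\cF)$ over the flags whose top has dimension $r$. Let $T_r(V)$ be the same sum over the totally singular flags (totally isotropic if $V$ is symplectic). Put
\[E(V)=M_{\dim V}(V),\qquad D(V)=\sum_rT_r(V),\]
and write $E^\kl_r=E(V)$ for a linear space of dimension $r$. Terms with a negative index are $0$. Our aim is to compute $D(V)$.

\begin{lem}\label{MT}
If $W$ is symplectic or orthogonal, then
\[M_r(W)=\sum_{W\cong X\perp W'}E(X)\,T^*_{r-\dim X}(W'),\]
summed over pairs of isometry classes. Here $T^*=T$, except when $q$ is even, $w=w_1$ and $W'\ne0$ is orthogonal. In that case $T^*_r(W')=T_r(W')-2\kappa T_{r-1}(W'')$, where $W''$ is symplectic of dimension $\dim W'-2$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{cancel}(b) to the top of the flag and the radical $R$ of the bilinear form on it. We then sum over non-degenerate subspaces $X$, flags with top $X$, and flags in $W'=X^\perp$ with top $R$. By Witt's theorem the orbits of $X$ correspond to the pairs of isometry classes, and the stabilizer of $X$ is $\Gamma(X)\times_S\Gamma(W')$. By Lemma~\ref{cliff}(a), the totally singular $R$ contribute $E(X)T_{r-\dim X}(W')$.

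Other $R$ occur only if $q$ is even and $W$ is orthogonal. Their singular vectors form a hyperplane $R_0$. A second application of Lemma~\ref{cancel}(b) gives $R=R_0\oplus\langle v\rangle$ with $Q(v)=1$, and a sign $-1$. There is one orbit of such vectors $v$. The totally singular subspaces of $v^\perp$ correspond to the totally isotropic subspaces of $W''=v^\perp/\langle v\rangle$. The stabilizer of $v$ in $I(W')$ is $C_2\times I(W'')$, where $C_2$ is generated by the reflection in $v$. This reflection is central in $\Gamma(W')_v$ and has $\det=-1$. So it contributes the factor $2\kappa$ for $w_1$, and $0$ for the other weights.
\end{proof}

Now we interchange the sum over flags with the sum over the characters of a unipotent radical.

\begin{lem}\label{TM}
Let $U$ be a linear space of dimension $r$, and let $W$ be a space of dimension $n$.
\begin{enumerate}[\upshape(a)]
\item If $W$ is linear, then $M_r(U\oplus W)=t^{rn}\sum_jE^\kl_{r-j}M_j(W)$.
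\item Let $W$ be of kind $\tau\ne\kl$, and let $V=(U\oplus U^*)\perp W$. Let $N$ be the unipotent radical of the stabilizer of $U$ in $I(V)$. Then
\[T_r(V)=h(|N|)\sum_Yt^{-n\dim Y/2}E(Y)\sum_jE^\kl_{r-\dim Y-j}M^*_j(W),\]
where $Y$ runs over the isometry classes of kind $\tau'$. Here $M^*=M$, except when $q$ is even and $\tau=\ks$. In that case $M^*_j(W)=M_j(W)-\sum_{W_1}M_{j-1}(W_1)$, with $W_1$ running over the orthogonal spaces of dimension $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the stabilizer of $U$ is $N\rtimes L$ with $L=\Gamma(U)\times_S\Gamma(W)$, and we sum over the flags with top $U$. Let $\psi(a)=\exp(2\pi i\operatorname{Tr}_{\FF/\FF_p}(a)/p)$. This character is invariant under $\Aut(\FF)$.

(a) Here $N$ is abelian, and $\psi$ identifies $\Irr(N)$ with $\Hom(U,W)$ as an $L$-set. Use Lemma~\ref{cliff}(b) and sum first over $\varphi\in\Hom(U,W)$. Apply Lemma~\ref{cancel}(b) to $\ker\varphi$. We obtain a flag $\cF_1$ with top $\ker\varphi$ and a flag $\cF_2$ whose top is mapped injectively into $W$. The orbits of these data correspond to the pairs of orbits of $\cF_1$ and $\varphi(\cF_2)$. The stabilizer is $\Gamma(\ker\varphi)_{\cF_1}\times_S\Gamma(W)_{\varphi(\cF_2)}$. Now use Lemma~\ref{cliff}(a).

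(b) Contraction with the form of $W$ gives a bilinear map $(U\otimes W)\times(U\otimes W)\to U\otimes U$, which we denote by $\langle a,a'\rangle$. The group $N=N(U)$ consists of the pairs $(a,z)\in(U\otimes W)\times(U\otimes U)$ such that $z-z^{\mathrm T}=\langle a,a\rangle$ if $\tau=\ks$, and $z(e,e)=Q(a(e))$ for all $e\in U^*$ if $\tau=\ko$. Its multiplication is
\[(a,z)(a',z')=(a+a',\,z+z'+\langle a,a'\rangle).\]
An element of $L$ with multiplier $c$ acts on both components by the natural action followed by $c^{-1}$. In particular, the scalars act trivially. The construction is functorial in $U$.

The central subgroup $N_0=\{(0,z)\}$ consists of the symmetric tensors if $\tau=\ks$, and of the alternating tensors if $\tau=\ko$. Its characters are the $\psi_b=\psi\circ b$, where $b$ is a quadratic, respectively alternating, form on $U$. We sum first over $b$, and apply Lemma~\ref{cancel}(b) to the radical of its bilinear form. This gives $U=R\oplus Y$ with $Y$ non-degenerate of kind $\tau'$.

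Suppose that $b$ vanishes on $R$. The stabilizer of these data is $\Gamma(R)\times_S\Gamma(Y)\times_S\Gamma(W)$. The projections give an epimorphism $N\to(R\otimes W)\times N(Y)$, whose kernel lies in $\ker\psi_b$. The commutator form of $\psi_b$ on $Y\otimes W$ is non-degenerate. Hence $N(Y)$ has a unique irreducible character $\theta_Y$ over $\psi_b$, of degree $q^{n\dim Y/2}$. The characters of $N$ over $\psi_b$ are therefore the $\varphi\times\theta_Y$ with $\varphi\in\Irr(R\otimes W)=\Hom(R,W)$.

We claim that $\theta_Y$ extends to $N(Y)\rtimes L_1$, where $L_1$ is $\Gamma(Y)\times_S\Gamma(W)$ modulo the scalars. By \cite[Corollaries 8.16 and 11.31]{I}, it suffices to extend it to $N(Y)P$ for a Sylow $p$-subgroup $P$ of $L_1$. One of $Y$ and $W$ is symplectic. The number of its maximal isotropic subspaces is prime to $p$, so $P$ fixes one of them.
\begin{itemize}
\item If this is $W_0\le W$, then the pairs with $a\in Y\otimes W_0$ form a subgroup, and $(a,z)\mapsto\psi_b(z)$ is a linear character of it.
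\item If this is $Y_0\le Y$, then $\psi_b$ has a unique extension to $N(Y_0)(N_0\cap N(Y))$ which is trivial on $N(Y_0)$.
\end{itemize}
In both cases we have a $P$-invariant linear character which induces $\theta_Y$. Extend it trivially over $P$ and induce. This proves the claim.

Now Lemma~\ref{cliff} applies. The flags with top $Y$ contribute $E(Y)$, and the sum over $\varphi$ and the flags with top $R$ is evaluated exactly as in (a). This gives the terms $M_j(W)$.

Finally, suppose that $b$ does not vanish on $R$. Then $q$ is even and $\tau=\ks$. By Lemma~\ref{cancel}(b) we split $R=R_0\oplus\langle u\rangle$, where $b(R_0)=0$ and $b(u)=1$, and obtain a sign $-1$. The epimorphism above becomes $N\to(R_0\otimes W)\times N(\langle u\rangle)\times N(Y)$. The group $N(\langle u\rangle)$ is abelian. Its characters over $\psi_b$ are
\[(u\otimes v,\,c\,u\otimes u)\mapsto\psi(c+Q(v)),\]
where $Q$ runs over the $q^n$ quadratic forms which polarize to the form of $W$. The stabilizer of such a character in $\Gamma(W)$ is $\Gamma(W_1)$, where $W_1=(W,Q)$. The argument of the previous case now gives the terms $-M_{j-1}(W_1)$.
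\end{proof}

We turn these formulas into identities in $\CC[[x]]$. Choose $s,\mu\in\CC$ with $s^{-2}=t$ and $\mu^2=\lambda$, and put
\[u^\ks_n=x^ns^{n(n+1)/2},\qquad u^\ko_n=x^ns^{n(n-1)/2},\qquad u^\kl_n=y_n=u^\ks_nu^\ko_n .\]
For $V$ of kind $\tau$ and dimension $n$, write $\|V\|=u^\tau_n$. The exponent of $s$ is the dimension of $I(V)$ as an algebraic group.

Let $\omega(V)=1$. If $q$ is even, we also allow the choice where $\omega(V)=\pm1$ is the type of $V$ for orthogonal $V$. The case where $q$ is even, $w=w_1$ and $\omega=1$ is called \emph{mixed}. For the other choices with $q$ even, the formulas below are used only for $\tau\ne\ks$. Summing over the isometry classes of kind $\tau$, put
\[\bT^\tau_r(x)=\sum_V\omega(V)\|V\|T_r(V),\qquad E^\tau(z)=\sum_nE^\tau_nz^n=\sum_V\omega(V)E(V)z^{\dim V}.\]
Define $\bM^\tau_r(x)$ and $D^\tau(z)$ in the same way. Lemmas \ref{cancel}(a), \ref{MT} and \ref{TM} say that
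\begin{align}
\sum_r\bM^\tau_r&=1,\qquad\bM^\kl_r=y_r\sum_jE^\kl_{r-j}\bM^\kl_j,\label{e0}\\
\bM^\tau_r(x)&=\sum_iE^\tau_i\,u^\tau_i\,\bT^{*\tau}_{r-i}(xs^i),\label{e1}\\
\bT^\tau_r(x)&=y_r\sum_{i,j}E^{\tau'}_iE^\kl_{r-i-j}\,\bM^{*\tau}_j(xs^i),\label{e2}
\end{align}
with $\tau\ne\kl$ in the last two lines. The stars can be dropped, except that in the mixed case
\[\bT^{*\ko}_r(x)=\bT^\ko_r(x)-\lambda x^2s\,\bT^\ks_{r-1}(xs),\qquad\bM^{*\ks}_r(x)=\bM^\ks_r(x)-\bM^\ko_{r-1}(xs).\]
(If $\omega$ is the type, the corrections from the two types in Lemma~\ref{MT} cancel.) We shall use repeatedly that $u^\tau_i(xs^k)=u^\tau_{i+k}/u^\tau_k$. Summing \eqref{e1} over $r$ gives
\begin{equation}\label{inv}
D^{*\tau}(z)\,E^\tau(z)=1,
\end{equation}
where $D^{*\ko}=D^\ko-\lambda z^2D^\ks$ in the mixed case, and $D^{*\tau}=D^\tau$ otherwise.

Fix $\tau_0\in\{\ks,\ko\}$. Put $\tau_{k+1}=\tau_k'$ in the mixed case, and $\tau_{k+1}=\tau_k$ otherwise. In the mixed case $E^\ks$ and $E^\ko$ are series in $z^2$. For a sequence $e=(e_k)_{k\ge0}$ of Laurent series, and with $\tau=\tau_k$, define
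\begin{align*}
b^\circ_k&=\frac1{u^{\tau'}_k}\sum_{j\le k}E^\tau_{k-j}\frac{e_j}{u^\tau_j},&
b_k&=\begin{cases}b^\circ_k-\lambda b^\circ_{k-1}&\text{mixed, }\tau=\ks,\\ b^\circ_k&\text{otherwise,}\end{cases}\\
a_k&=\sum_{j\le k}E^{\tau'}_{k-j}b_j,&
e^\sharp_k&=\begin{cases}a_k-a_{k-1}&\text{mixed, }\tau=\ko,\\ a_k&\text{otherwise.}\end{cases}
\end{align*}

\begin{pro}\label{elim}
\begin{enumerate}[\upshape(a)]
\item There is a unique sequence with $e_0=1$ and $e^\sharp=e$, and it satisfies $e_k\in x^k\CC[[x]]$. For $n\ge1$, the term of degree $n$ in $\sum_ke_k$ is $D^{*\tau_0}_nu^{\tau_0}_n$ plus a term which depends only on $s$, $\lambda$ and the $D^{*\ks}_i$, $D^{*\ko}_i$ with $i<n$.
\item We have $\sum_ke_k=\bM^{\tau_0}_0/\bM^\kl_0$.
\end{enumerate}
Part {\upshape(a)} remains true for arbitrary series $E^\tau=1/D^{*\tau}$ with constant term $1$ (series in $z^2$ in the mixed case).
\end{pro}

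\begin{proof}
(a) The passage from $b^\circ$ to $e^\sharp$ is given by a unitriangular complex matrix. So $e^\sharp=e$ means that $b^\circ_j=e_j+\sum_{i<j}c_{ji}e_i$, where the $c_{ji}$ depend only on $\lambda$ and on coefficients of the $D^*$ of index at most $j$. Inverting the definition of $b^\circ$ gives
\[e_k=u^\tau_k\sum_{j\le k}D^{*\tau}_{k-j}\,u^{\tau'}_j\,b^\circ_j\qquad(\tau=\tau_k).\]
On the right, $e_k$ has the coefficient $y_k$, and $1-y_k$ is a unit for $k\ge1$. This determines the $e_k$ recursively. The $j$-th summand is divisible by $x^{k+j}$. Hence a coefficient of index at least $n$ affects degree $n$ only through the summand with $k=n$ and $j=0$.

(b) For any sequence $e$, let $\Psi_r(e)=\sum_{k\le r}e_k\bM^{\tau_k}_{r-k}(xs^k)$. Since $(xs^k)^2s=y_{k+1}/y_k$, substituting first \eqref{e1} and then \eqref{e2} gives
\[\Psi_r(e)=\sum_{k\le r}y_kb_k\bT^{\tau_k}_{r-k}(xs^k)=y_r\sum_{j\le r}E^\kl_{r-j}\Psi_j(e^\sharp).\]
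For the sequence in (a), the $\Psi_r(e)$ thus satisfy the same recursion as the $\bM^\kl_r$ in \eqref{e0}. This recursion determines all terms from the first one. Hence $\Psi_r(e)=\bM^\kl_r\bM^{\tau_0}_0/\bM^\kl_0$. Now sum over $r$ and use \eqref{e0}. The sums converge because $x^k$ divides $e_k$ and $\bM^\tau_k$.
\end{proof}

The series $\bM^\tau_0$ involves only the characters of the full groups $I(V)$, and for these we rely on Lusztig's classification.

A \emph{spectrum} is a finitely supported function $\beta$ from $\overline\FF\setminus\{\pm2\}$ to partitions which is constant on the orbits of $\xi\mapsto\xi^q$. It describes the eigenvalues $a^{\pm1}\ne\pm1$ of a semisimple element $\mathbf s$ of the dual group, through $\xi=a+a^{-1}$, together with unipotent characters of the corresponding linear and unitary factors of its centralizer. Let $\wt(\beta)$ be the product, over all $\xi$ and all columns of $\beta(\xi)$, of $y_i$, where $i$ is the length of the column. Put $\delta(\beta)=\prod_\xi(\xi+2)^{|\beta(\xi)|}$. Let $\typ(\beta)=\pm1$ be the type of the orthogonal space on which a semisimple element with just these eigenvalues acts.

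We call $\beta$ \emph{$\sigma$-stable} if it is a spectrum over $\FF_{q_0}$. Then $\typ(\beta)=\typ_0(\beta)^m$, where $\typ_0$ is the type over $\FF_{q_0}$. For odd $q$, let $\eta$ and $\eta_0$ be the quadratic characters of $\FF^\times$ and $\FF_{q_0}^\times$, so that $\eta=\eta_0^m$ on $\FF_{q_0}^\times$.

A \emph{symbol} $\Lambda$ is a pair of finite sets of non-negative integers, up to the usual shift. It is \emph{odd} or \emph{even} according to its number $k$ of entries. Odd symbols are unordered pairs and even symbols are ordered pairs. The defect $\df\Lambda$ is the difference of the two cardinalities, and $\Lambda$ is \emph{degenerate} if the two sets are equal (possibly empty). Let $z_1\ge\dots\ge z_k$ be the entries, put $z_i^0=\lfloor(k-i)/2\rfloor$, and suppose that $2j$ or $2j+1$ entries occur only once. Define
\[\wt(\Lambda)=\kappa^j\prod_{i=1}^k(y_i/y_{i-1})^{z_i-z_i^0}=\kappa^jx^{2n}s^{n+2a}.\]
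Here $n=\sum(z_i-z^0_i)$ is the rank and $a=\sum(i-1)(z_i-z_i^0)$ is Lusztig's $a$-value.

The following facts are due to Lusztig \cite{L1,L2} (see \cite[Chapter 4]{GM}). For the full orthogonal groups and the action of similitudes, see \cite{AMR,W,P} when $q$ is odd and \cite{V} when $q$ is even.

\begin{thm}\label{lusztig}
Let $V$ run over the isometry classes of one kind $\tau\ne\kl$. The characters $\chi\in\Irr(I(V))$ are labelled as follows.

For odd $q$ the labels are the triples $(\beta,\Lambda_1,\Lambda_{-1})$. If $\tau=\ks$, then $\Lambda_1$ is odd and $\Lambda_{-1}$ is even. If $\tau=\ko$, then both symbols have the parity of $\dim V$, and in odd dimension each label is used four times. For even $q$ the labels are the pairs $(\beta,\Lambda_1)$, with $\Lambda_1$ odd if $\tau=\ks$ and even if $\tau=\ko$. Moreover:
\begin{enumerate}[\upshape(a)]
\item $\|V\|\,h(|I(V)|/\chi(1))$ is the product of the values of $\wt$ on the parts of the label, times $\kappa x$ if $\dim V$ is odd.
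\item The spectrum is determined by the multiplicities of $\chi$ in the Deligne--Lusztig characters.
\item Let $q$ be odd and $\dim V$ even. Then $\chi$ is invariant under all linear similitudes if and only if $\Lambda_{-1}$ is degenerate. The sign $\nu(\chi)$ is given by the spinor norm of $\mathbf s$, that is,
\[\nu(\chi)=\eta(\delta(\beta))\,(-1)^{\df\Lambda_{-1}/2}\,\eta(-1)^{\operatorname{rank}\Lambda_{-1}}.\]
\item Let $q$ be even and $\tau=\ko$. Then $\chi\det=\chi$ if and only if $\Lambda_1$ is degenerate, and $V$ has type $\typ(\beta)(-1)^{\df\Lambda_1/2}$.
\item The labelling can be chosen compatible with Harish-Chandra induction.
\end{enumerate}
\end{thm}

Part (a) combines two degree formulas. If $H$ is the centralizer of $\mathbf s$, and $\chi$ corresponds to the unipotent character $\chi_u$ of $H$, then $|I(V)|/\chi(1)=q^{(\dim I(V)-\dim H)/2}|H|/\chi_u(1)$, with an extra factor $2$ in odd dimension. For a factor of $H$ with $l$ positive roots, the corresponding quotient is $2^jq^{l-a}$ times a rational number on which $h$ is trivial, where $j=0$ for linear and unitary factors.

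Next we compute the weights. The counting argument in part (a) below is the one used for symplectic groups by Cabanes--Sp\"ath \cite{CS}.

\begin{lem}\label{weights}
Let $\chi\in\Irr(I(V))$ have spectrum $\beta$.
\begin{enumerate}[\upshape(a)]
\item The $\sigma$-semilinear isometries fix $\chi$ if and only if $\beta$ is $\sigma$-stable.
\item If $q$ is odd, $\Gamma(V)$ maps onto $S=Z\rtimes\langle\sigma\rangle$ and $\chi$ is $\Gamma(V)$-invariant, then $\rho(\chi)=\eta_0(\delta(\beta))$.
\item If $q$ and $m$ are even, $V$ is orthogonal and $w_3(\chi)=1$, then $w_4(\chi)=\typ_0(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The condition is necessary by Theorem~\ref{lusztig}(b). Fix the kind and the dimension. The number of labels with $\sigma$-stable spectrum is the number of labels over $\FF_{q_0}$. So it is the number of isomorphism classes of pairs $(V_0,g_0)$ over $\FF_{q_0}$ with $g_0\in I(V_0)$. By Brauer's permutation lemma, the number of fixed characters is the number of $\sigma$-stable classes of pairs $(V,g)$ over $\FF$.

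We compare these two numbers inside one $\sigma$-stable geometric class. By Lang's theorem it contains a pair over $\FF_{q_0}$. The component group $X$ of its centralizer is abelian. The forms of the pair over $\FF_{q_0}$ and $\FF$ correspond to $X/(\sigma-1)X$ and $X/(\sigma^m-1)X$. The number of fixed points of $\sigma$ on the second group is the order of the first. So the two numbers agree, and the condition is sufficient.

(b), (c) In both cases the last symbol of $\chi$ is degenerate, say with bipartition $(\pi,\pi)$. Let $k=2|\pi|$. By Theorem~\ref{lusztig}(e), $\chi$ has multiplicity one in the Harish-Chandra induction of a character $\chi_1\times\chi'$ of $\GL_k(q)\times I(V')$. Here $\chi'$ has spectrum $\beta$ and empty last symbol, and $\chi_1$ is the unipotent character labelled by $\pi+\pi$, twisted by the quadratic linear character if $q$ is odd. (The multiplicity is the Littlewood--Richardson number $c^{\pi+\pi}_{\pi,\pi}=1$.)

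Both $\chi_1$ and $\chi'$ are invariant, and $\chi_1$ is trivial on the centre. An extension of $\chi_1\times\chi'$, inflated and induced, contains exactly one extension of $\chi$. Hence $\chi$ and $\chi'$ have the same value of $\rho$, respectively $w_4$. So we may assume that the last symbol is empty.

For (b), let $\tilde\chi$ extend $\chi$ to the group of linear similitudes. The Lusztig series below $\tilde\chi$ in the connected conformal group determine a tuple $(a_0;a_1,\dots,a_n)$ in $\overline\FF^\times$. It is unique up to permutations of $a_1,\dots,a_n$ and the substitutions $(a_0,a_i)\mapsto(a_0a_i,a_i^{-1})$, and the $a_i^{\pm1}$ with $i\ge1$ are the eigenvalues of $\mathbf s$. Identify $\Irr(Z)$ with $\FF^\times$ by duality. Then $\zeta=a_0^2a_1\cdots a_n$. Multiplying $\tilde\chi$ by an element of $\Irr(Z)$ multiplies $a_0$ by that element, and conjugation by an element above $\sigma$ raises the tuple to the power $q_0$.

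The invariant $a_0\prod_{i\ge1}(1+a_i)$ lies in $\FF$, and it is non-zero because $-1$ is not an eigenvalue. So exactly one extension $\tilde\chi$ has invariant $1$. By uniqueness it has $\alpha=1$. Also $\zeta=\prod_{i\ge1}(a_i+a_i^{-1}+2)^{-1}$, which is $\delta(\beta)^{-1}$ times a power of $4$. This proves (b).

For (c), we may assume that $V\ne0$. Write $V=V_0\otimes\FF$ with $V_0$ of plus type over $\FF_{q_0}$. Since $1$ is not an eigenvalue of $\mathbf s$, the two constituents of $\chi$ on $\Omega(V)$ lie in the series of two different semisimple classes of $\Omega(V)$. We have $w_4(\chi)=1$ if and only if the Frobenius map of $V_0$ fixes these constituents, that is, fixes these classes. As the centralizers are connected, this happens if and only if the classes meet $\Omega(V_0)$. This means that $\typ_0(\beta)=1$.
\end{proof}

Put
\[g_k=\frac{1-y_k}{y_k},\qquad\varpi_k=y_ky_{k-2}y_{k-4}\cdots,\qquad\Delta_k=\prod_{i=1}^k(1-y_i),\]
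where only positive indices occur in $\varpi_k$. Let $\Delta$, $\Delta_\odd$ and $\Delta_\ev$ be the products of the $1-y_i$ over all, all odd and all even $i\ge1$. Define continuants by
\begin{equation}\label{cont}
f_{-1}=0,\qquad f_0=1,\qquad f_{k+1}=\mu f_k+g_kf_{k-1},
\end{equation}
and put $F_k=\varpi_{k-1}f_k/\Delta_{k-1}$.

\begin{lem}\label{symb}
The sums of $\wt(\Lambda)$ over the odd, the even and the degenerate symbols are, respectively,
\[\sB=\lim_{k\ \mathrm{odd}}F_k/\mu,\qquad\sD=\lim_{k\ \mathrm{even}}F_k,\qquad1/\Delta_\ev .\]
The sum of $(-1)^{\df\Lambda/2}$ over the non-degenerate even symbols with given entries is $0$.
\end{lem}

\begin{proof}
For every large $k$ of the right parity, a symbol has exactly one representative with $k$ entries and $z_k=0$. Let $d_i=z_i-z_{i+1}$. The only condition on the $d_i\ge0$ is that no two consecutive ones vanish. So the pairs $\{i,i+1\}$ with $d_i=0$ form a matching of the path $1,\dots,k$, whose unmatched vertices are the entries that occur once.

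There are $4^j$ symbols with given entries, and each has $\wt=\kappa^j\varpi_{k-1}\prod_{i<k}y_i^{d_i-1}$. A matched edge contributes $y_i^{-1}=g_i/(1-y_i)$, and summing over $d_i\ge1$ on any other edge gives $1/(1-y_i)$. By \eqref{cont}, $f_k$ is the sum over all matchings in which edges count $g_i$ and unmatched vertices count $\mu$. Since $(4\kappa)^j=\mu^{2j}$, the first two formulas follow. The perfect matching gives the third. Finally, moving a single entry to the other set changes the sign $(-1)^{\df\Lambda/2}$.
\end{proof}

\begin{pro}\label{global}
The quotients $\bM^\tau_0/\bM^\kl_0$ are as follows, where $\gamma\in\{0,q_0\}$.
\[\begin{array}{cl|c|c}
&&\tau=\ks&\tau=\ko\\ \hline
\mathrm{I}&q\text{ odd},\ S=Z^2\rtimes\langle\sigma\rangle,\ i=j=0&\Delta\sB\sD&\Delta(\sD^2+\lambda x\sB^2)\\
\mathrm{II}&q\text{ odd, otherwise}&\Delta_\odd\sB&\Delta_\odd\sD\\
\mathrm{III}&\text{mixed}&\sB&\sD\\
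\mathrm{IV}&q\text{ even, otherwise}&&\Delta_\ev^{-1}\prod_{k\ \mathrm{odd}}(1-\gamma y_k)
\end{array}\]
\end{pro}

\begin{proof}
By Theorem~\ref{lusztig}(b), only $\sigma$-stable spectra contribute. Such a spectrum is a sequence of monic polynomials $\varphi_k$ over $\FF_{q_0}$ without the roots $\pm2$, where $\varphi_k$ records the columns of length $k$. For a multiplicative sign $\varepsilon$ on these polynomials, let $L(\varepsilon,y)=\sum_\varphi\varepsilon(\varphi)y^{\deg\varphi}$ and $\varepsilon(\beta)=\prod_k\varepsilon(\varphi_k)^k$. Then
\[\sum_\beta\varepsilon(\beta)\wt(\beta)=\prod_kL(\varepsilon^k,y_k).\]

The series $\bM^\kl_0$ has the same form, with polynomials without the root $0$. Indeed, the characters of the groups $\GL_n(q)$ are labelled by partition-valued functions on $\overline\FF^\times$, and the central character corresponds to the determinant of $\mathbf s$. For odd $q$, an invariant character therefore has weight $\eta_0(\det\mathbf s)^{im+j}$. The factors of $\bM^\kl_0$ are $(1-y)/(1-q_0y)$ for the trivial sign and $1$ for the non-trivial sign.

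Let $q$ be odd. By Theorem~\ref{lusztig}(c) and Lemma~\ref{weights}, the spectrum contributes the sign $\eta_0(\delta(\beta))^{im+j}$. Replacing $\xi$ by $\xi+2$, we get the $L$-series just considered with the root $4$ removed. This multiplies each of them by $1-y$. So the sum over $\beta$ is $\Delta\bM^\kl_0$. Case I now follows from Theorem~\ref{lusztig}(a) and Lemmas \ref{weights}(a) and \ref{symb}.

In case II, suppose first that $S$ contains an element with a non-square multiplier. Then spaces of odd dimension do not contribute, and $\chi$ is invariant if and only if $\beta$ is $\sigma$-stable and $\Lambda_{-1}$ is degenerate. Otherwise $i=1$. Then the two extensions of a character of $\mathrm{SO}(V)$ cancel in odd dimension, and the non-degenerate $\Lambda_{-1}$ cancel by Lemma~\ref{symb}. Degenerate symbols have defect $0$ and even rank. So in either case the sum over $\Lambda_{-1}$ is $1/\Delta_\ev$.

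Let $q$ be even. For the trivial sign, the sum over $\beta$ is $\bM^\kl_0$. This gives case III. In case IV only degenerate symbols contribute, by Theorem~\ref{lusztig}(d) and Lemmas \ref{weights}(a) and \ref{symb}. The sign on $\beta$ is a power of $\typ_0(\beta)$. If it is trivial, we obtain $\gamma=0$. Now $L(\typ_0,y)$ is the $L$-series of the double cover $a\mapsto a+a^{-1}$ from $\mathbb A^1\setminus\{0,1\}$ to $\mathbb A^1\setminus\{0\}$. So it is the quotient $1-y$ of their zeta functions, and we obtain $\gamma=q_0$.
\end{proof}

We can now evaluate the alternating sums.

\begin{thm}\label{main}
If $V$ is symplectic, then $D(V)=1$ for every weight. If $q$ is even and $V$ is orthogonal of dimension at least $4$, then $D(V)=2\kappa$ for $w_1$, and $D(V)=0$ for $w_2$, $w_3$ and $w_4$.
\end{thm}

\begin{proof}
We claim that $D^\ks=1/(1-z^2)$ and that, in the four cases, $D^{*\ko}$ equals
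\[1-z^2+\frac{\lambda z(1+z)}{1-z},\qquad1-z^2+\frac{\lambda z^2}{1-z^2},\qquad1,\qquad1-\gamma z^2 .\]
The claim implies the theorem. Indeed, in case III it gives $D^\ko=1+\lambda z^2/(1-z^2)$, and the two choices of $\omega$ separate the two types.

By Proposition~\ref{elim} and induction on the degree, it suffices to show that the claimed series produce the sums $\sum e_k$ listed in Proposition~\ref{global}. In case IV we use that $D^\ks$ is already known from case III. Write $u_k=u^\ks_k$ and $\bar e_k=e_0+\dots+e_k$. We have $u_k/u_{k-2}=y_k/y_{k-1}$. Hence $u_k=\varpi_k/\varpi_{k-1}$ for even $k$, and $u_k=\varpi_k/(x\varpi_{k-1})$ for odd $k$.

Outside the mixed case, the equation $e^\sharp=e$ for $\tau_0=\ks$ reads
\begin{equation}\label{rec}
\frac{e_k}{y_k}-\frac{e_{k-2}}{y_{k-1}}=\sum_{j\le k}D^\ko_{k-j}e_j\qquad(k\ge1).
\end{equation}
If $e$ solves this, then $e'_k=e_k/u_k-e_{k-2}/u_{k-2}$ solves the equation for $\tau_0=\ko$, because the sequence $b$ belonging to $e'$ is $(e_k/u_k)$. So $\sum e'_k$ is the sum of the limits of $e_k/u_k$ over even and over odd $k$.

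\emph{Case} I. Equation \eqref{rec} is $g_ke_k-g_{k-1}e_{k-2}=\lambda(\bar e_{k-1}+\bar e_{k-2})$. Take
\[e_k=\frac{f_k^2}{g_1\cdots g_k},\qquad\bar e_k=\frac{f_kf_{k+1}}{\mu\,g_1\cdots g_k}.\]
These formulas are consistent by \eqref{cont}. They solve the equation because
\[f_k^2-g_{k-1}^2f_{k-2}^2=\mu f_{k-1}(f_k+g_{k-1}f_{k-2}).\]
Since $g_1\cdots g_k=\Delta_k/(\varpi_k\varpi_{k-1})$, we get $\bar e_k=\Delta_{k-1}F_kF_{k+1}/\mu\to\Delta\sB\sD$. Likewise $e_k/u_k$ tends to $\Delta\sD^2$ for even $k$, and to $\lambda x\Delta\sB^2$ for odd $k$.

\emph{Case} II. Here $e_k=0$ for odd $k$. For even $k$, equation \eqref{rec} is $g_ke_k-g_{k-1}e_{k-2}=\lambda\bar e_{k-2}$. By \eqref{cont} it is solved by
\[e_k=\frac{f_k}{g_2g_4\cdots g_k},\qquad\bar e_k=\frac{f_{k+1}}{\mu\,g_2g_4\cdots g_k}.\]
Thus $\bar e_k\to\Delta_\odd\sB$ and $e_k/u_k\to\Delta_\odd\sD$.

\emph{Case} III. We have $E^\ks=1-z^2$ and $E^\ko=1$. The equation $e^\sharp=e$ becomes
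\[e_k=y_k\bar e_k\quad(\tau_k=\ko),\qquad g_ke_k-\frac{e_{k-2}}{y_{k-1}}=\lambda\bar e_{k-1}\quad(\tau_k=\ks).\]
Let $c=1/\mu$ if $\tau_0=\ks$, and $c=1$ if $\tau_0=\ko$. Take $\bar e_k=c\,\varpi_kf_{k+1}/\Delta_k$ if $\tau_k=\ks$, and $\bar e_k=c\,\varpi_{k-1}f_k/\Delta_k$ if $\tau_k=\ko$. Then $e_0=1$ and the first equation holds. For $\tau_k=\ks$, \eqref{cont} gives $e_k=c\mu\varpi_kf_k/\Delta_k$, and so
\[g_ke_k-\frac{e_{k-2}}{y_{k-1}}=\frac{c\mu\varpi_{k-2}}{\Delta_{k-1}}(f_k-g_{k-1}f_{k-2})=\lambda\bar e_{k-1}.\]
The limit of $\bar e_k$ is $\sB$ if $\tau_0=\ks$, and $\sD$ if $\tau_0=\ko$.

\emph{Case} IV. Again $e_k=0$ for odd $k$. For even $k$, \eqref{rec} gives
\[\frac{e_k}{u_k}=\frac{1-\gamma y_{k-1}}{1-y_k}\cdot\frac{e_{k-2}}{u_{k-2}},\]
and the limit is the required product.
\end{proof}

It remains to pass from numbers to character triples. Let $(C_i,\vartheta_i)$, $i=1,2$, be two pairs, and put $H_i=A_{C_i,\vartheta_i}$. The relation $\sim_G$ in Theorem~A means the following \cite[Section 3]{Sp}.
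\begin{enumerate}[(i)]
\item $GH_1=GH_2$. Call this group $J_0$.
\item For $i=1,2$, $H_i$ contains the centralizer in $J_0$ of a defect group of the block of $\vartheta_i$.
\item There are projective representations $\mathcal P_i$ of $H_i$, associated with $\vartheta_i$, which have the same factor set on $J_0/G$ and take the same scalar value on each element of $\mathbf C_{J_0}(G)$.
\item For $G\le J\le J_0$, the characters of $J\cap H_1$ and $J\cap H_2$ matched by $\mathcal P_1$ and $\mathcal P_2$ lie in blocks which induce to the same block of $J$.
\end{enumerate}

\begin{proof}[Proof of Theorem A]
Both sets are empty for $d=0$, so let $d>0$. Suppose first that $G=\Sp(V)$ or $G=\Omega(V)$. Under our hypotheses $\Gamma^*(V)$ induces every automorphism of $G$. By \cite[Lemma 3.8 and Theorem 5.3]{Sp}, we may assume that $A=\Gamma^*(V)$. Then $\mathbf C_A(G)=Z$, and $A/GZ$ is abelian.

\emph{Step 1: conditions} (ii) \emph{and} (iv). The last term of $C_i$ is normal in $G_{C_i}$, so it lies in every defect group. Hence the centralizer in (ii) lies in $(J_0)_{C_i}=H_i$.

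Let $P$ be a Sylow $p$-subgroup of $G$. By \cite{H}, the blocks of $G$ of positive defect have defect group $P$ and correspond to the characters of $\mathbf Z(G)$. So a pair of defect $d$ belongs to $B$ if and only if it has the central character of $B$. An automorphism which centralizes $P$ is a product of conjugation by an element of $P$ and of diagonal, field and graph automorphisms. Its action on the simple root subgroups shows that the last three are trivial. Thus $\mathbf C_A(P)=Z\times\mathbf Z(P)$.

For $G\le J\le A$, a block of $\mathbf N_J(P)$ is therefore determined by the characters of the normal $p'$-subgroup $J\cap Z$ that it covers. By the Harris--Kn\"orr theorem \cite{HK}, the same holds for the blocks of $J$ which cover $B$. The characters matched by (iii) lie over the same characters of $J\cap Z$. Hence (i) and (iii) imply (iv).

\emph{Step 2: condition} (iii). Let $T\le A/GZ$ fix the $G$-orbit of a pair $(C,\vartheta)$. We define the \emph{sign} of the orbit at $T$. It is $1$ if $T$ is cyclic. If $T$ is not cyclic and $q$ is odd, then $T$ corresponds to a group $S=Z\rtimes\langle\sigma\rangle$, and the sign is $\rho(\vartheta)$. If $T$ is not cyclic and $q$ is even, then $G=\Omega(V)$ and $T=I(V)/G\times\langle\sigma\rangle$. The sign is then $1$ or $-1$ according as $\sigma$ fixes or swaps the two extensions of $\vartheta$ to $I(V)_C$. In all cases the sign is constant on $A$-orbits.

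We claim that two $T$-fixed pairs belonging to $B$ satisfy (iii) over $T$ if and only if they have the same sign at $T$. For even $q$ we have $Z=1$. The group $H^2(T,\CC^\times)$ has order at most $2$, and the sign tells whether $\vartheta$ extends. So the claim is clear.

For odd $q$, let $\hat H$ be the fibre product of the two stabilizers over $S$, with the scalars $Z$ embedded diagonally. The character $\chi=\vartheta_1\times\overline{\vartheta_2}$ has $\nu(\chi)=1$, so it is a character of $HZ/Z$. The extensions of $\chi$ to $\hat H/Z$ are afforded exactly by the tensor products of $\mathcal P_1$ with the contragredient of $\mathcal P_2$, for $(\mathcal P_1,\mathcal P_2)$ as in (iii). Such an extension exists if $T\cong\hat H/HZ$ is cyclic. Otherwise, choose $\tilde\chi$ with $\zeta=1$. Then an extension exists if and only if $\alpha=1$, that is, $\rho(\vartheta_1)\rho(\vartheta_2)=\rho(\chi)=1$. This proves the claim.

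In particular, the sign at $T$ is determined by the sign at any larger group which fixes the orbit.

\emph{Step 3: counting.} The complex of our chains is $A$-homotopy equivalent to the building of $G$ (see \cite{TW}). The complex of totally singular flags is that building or, for plus type, a subdivision of it. So the two virtual $A$-sets have the same fixed point numbers, and
\[\sum_C(-1)^{|C|}K(\Gamma(V)_C)=D(V).\]

Let $G=\Sp(V)$. The left side is the sum of $(-1)^{|C|}w(\vartheta)h(|G_C|/\vartheta(1))$ over the $S$-fixed $G$-orbits of pairs. By Theorem~\ref{main} it does not depend on $h$. Now $h$ runs over all characters of $\mathbb Z\times(\FF_p^\times/\pm1)$. So the terms with a given defect $d>0$ and a given residue of the $p'$-part, up to sign, add up to $0$. Varying $i$ and $j$, we can also prescribe the central character and the sign.

Let $G=\Omega(V)$, and let $\iota$ generate $I(V)/G$. We compare the $G$-orbits of pairs $(C,\vartheta)$ with the $I(V)$-orbits of pairs $(C,\chi)$, where $\chi\in\Irr(I(V)_C)$. An orbit fixed by $\iota$ gives two orbits $\chi$ and $\chi\det$, and the value of $h$ is multiplied by $\kappa$. Two orbits swapped by $\iota$ give one orbit with $\chi\det=\chi$ and the same value of $h$.

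Every subgroup of $A/G$ is, for some $S$, either $\Gamma(V)/G$ or a complement to $\langle\iota\rangle$ in this group. Write $D_i$ for the value of $D(V)$ with the weight $w_i$. The alternating sum of the values of $h$ over the orbits fixed by $\Gamma(V)/G$ has two parts. They are $(D_1-D_3)/(2\kappa)$, where $\sigma$ fixes the two extensions, and $(D_2-D_3)/(2\kappa)$, where it swaps them. The further orbits fixed by a complement contribute $2D_3$ if $m$ is odd, and $D_3\pm D_4$ if $m$ is even. (In the latter case complements exist only for plus type.) By Theorem~\ref{main}, none of these numbers depends on $h$, and we conclude as before.

\emph{Step 4: the bijection.} Fix $B$, $d$ and a residue up to sign, and let $X_\pm$ be the corresponding parts of $\mathcal C^d(B)_\pm/G$. By Step 3, for every $T$ the sets $X_+$ and $X_-$ have equally many $T$-fixed points of either sign. By Step 2 and downward induction on $T$, the same holds for the points whose stabilizer is exactly $T$. Since $A/GZ$ is abelian, there is an equivariant bijection $X_+\to X_-$ which preserves stabilizers and signs. It satisfies (i)--(iv) by Steps 1 and 2.

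Finally, the pairs of positive defect for $\PSp(V)$ are the pairs for $\Sp(V)$ with $\nu=1$. For these, the $\mathcal P_i$ are trivial on $\mathbf Z(\Sp(V))$. So (i) and (iii) pass to the quotient by this group, and Step 1 applies there as well.
\end{proof}

\begin{proof}[Proof of Corollary B]
The inductive condition \cite[Definition 6.7]{Sp} is the Character Triple Conjecture for the covering groups $X$ of the simple group, with respect to $X\rtimes\Aut(X)$. Apart from $\Sp_6(2)$, our simple groups have Schur multiplier of order $\gcd(2,q-1)$. So all their covering groups occur in Theorem~A.

Now let $G\unlhd A$ have $p'$-index. Then $A$ and $G$ have the same $p$-chains, and a block of $A$ of positive defect covers blocks of $G$ of positive defect. By the Clifford correspondence, the $A$-orbits of pairs for $A$ correspond to the $A$-orbits of pairs $(C,\vartheta)$ for $G$ together with a character of $A_{C,\vartheta}$ over $\vartheta$. This character has the same defect as $\vartheta$. Theorem~A matches the pairs of even and odd length, condition (iii) matches the characters above them, and by (iv) the induced blocks of $A$ agree. Hence Dade's alternating sums vanish.
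\end{proof}

The groups $\Sp_4(q)$ with $q$ even and $\Omega^+_8(q)$ are left out of Theorem~A because some of their automorphisms do not act on $V$. For the first family see \cite{AHH}. The group $\Sp_6(2)$ is left out of Corollary~B because of its exceptional double cover.

We have not treated the spin groups in odd characteristic. There the spinor norm is non-trivial on the factor $\GL(U)$ of a Levi subgroup, so the weight changes at each step of the recursion, and further identities would be needed.

\end{document}
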